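\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\usepackage[a4paper]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rema}[thm]{Remark}

\newcommand{\OO}{\mathcal O}
\newcommand{\St}{\operatorname{St}}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\kt}{\tilde k}
\newcommand{\kb}{\bar k}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}

\title{Freiman's $3k-4$ Theorem in arbitrary field extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $S$ be a finite-dimensional subspace of a field extension $F/K$ with
$\dim S^2\leq 3\dim S-4$. When $K$ is perfect and algebraically closed in $F$,
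it is known that $S$ has small codimension in a Riemann-Roch space of a curve of
small genus. We remove both hypotheses on $K$. Over imperfect fields the
statement turns out to be false, but it has only one type of exception: a space
of dimension $7$ in characteristic $2$, whose square has dimension $17$. When $K$
is not algebraically closed in $F$, we obtain the same alternative under the
sharp condition $\dim S^2<3(1-1/\nu)\dim S$, where $\nu$ is the dimension of the
span of $S$ over the field of constants.
\end{abstract}

\section{Introduction}

Let $F/K$ be a field extension and let $S$ be a finite-dimensional $K$-subspace
of $F$. Write $S^2$ for the span of the products of two elements of $S$. This
paper is about the structure that is forced on $S$ when $S^2$ is small. If $S$ is
spanned by monomials $x^a$, $a\in A$, then $\dim S^2=|A+A|$, so the question
contains the inverse problem for sumsets. After dividing $S$ by one of its
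elements and shrinking $F$, we may and shall assume that $1\in S$ and $F=K(S)$.

The basic theorem of the subject is the linear form of Kneser's Theorem. Hou,
Leung and Xiang \cite{HLX} proved it under a separability assumption, which was
later removed by Bachoc, Serra and Z\'emor \cite{BSZ18}. A linear form of
Vosper's Theorem was studied in \cite{BSZ17}.

Freiman's $3k-4$ Theorem \cite{Freiman} was brought into this setting by Bachoc,
Couvreur and Z\'emor \cite{BCZ}. Write
\begin{equation}\label{eq:gamma}
\dim S^2=2\dim S-1+\gamma .
\end{equation}
They conjectured, for algebraically closed $K$, that if $\gamma\leq\dim S-3$ then
$F$ is a function field in one variable of genus $g\leq\gamma$, and $S$ has
codimension at most $\gamma-g$ in a Riemann-Roch space. Their main theorem is the
case $\gamma=1$. Wessel \cite{Wessel} treated $\gamma=2$ for rational function
fields, and Couvreur and Z\'emor \cite{CZ} proved the whole conjecture. The
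structure of $S^2$ itself has since been examined in \cite{TW}. In their most
general form, the theorems of \cite{BCZ} and \cite{CZ} make two assumptions:
\begin{center}
$K$ is perfect, and $K$ is algebraically closed in $F$.
\end{center}
The second assumption corresponds to the absence of torsion in a group. For
groups it was removed by Lev \cite{Lev}: a set $A$ that cannot be covered by fewer
than $\nu$ cosets of a finite subgroup, and that satisfies
$|A+A|<3(1-1/\nu)|A|$, is dense in a coset progression. The first assumption has
no additive counterpart.

We remove both assumptions. Let $C$ be the algebraic closure of $K$ in $F$ and
let $\nu$ be the dimension of $CS$ over $C$. Our main result,
Theorem~\ref{thm:main}, says that in any field extension the inequality
\begin{equation}\label{eq:hyp}
\dim S^2<3\Bigl(1-\frac1\nu\Bigr)\dim S
\end{equation}
forces $S$ to be dense in a Riemann-Roch space, with one type of exception. When
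$C=K$, inequality \eqref{eq:hyp} is the condition $\gamma\leq\dim S-3$, and the
conclusion is that of \cite{CZ}. The exception occurs in characteristic $2$ with
$\nu=7$, and we describe it explicitly. It shows that the $3k-4$ Theorem, unlike
Kneser's Theorem, does not extend unchanged to inseparable extensions. The same
construction shows that the linear form of Freiman's Lemma, proved in \cite{BCZ}
for perfect fields, fails over imperfect fields in every transcendence degree
$d\geq2$.

Our starting point is that of \cite{CZ}, which was modelled on Lev and Smeliansky
\cite{LS}: we apply Kneser's Theorem over a rational subfield $K(x)$. As in
Castelnuovo's classical method of hyperplane sections, we take $x$ to be generic.
The Galois theory used in \cite{CZ} is not available to us. We replace it by
differentiation with respect to the coefficients of $x$, in the manner of
Terracini's Lemma.

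Section~\ref{sec:examples} presents the examples that dictate the form of the
theorem. Section~\ref{sec:generic} introduces generic elements and the valuations
that go with them. Section~\ref{sec:statement} recalls the results that we quote
and states the main theorem, which is proved in Section~\ref{sec:proof}.
Section~\ref{sec:further} adds some remarks on the exceptional spaces.

\section{Motivating examples}\label{sec:examples}

We keep the notation $F=K(S)$, $C$ and $\nu$ throughout, and we set $n=\dim S$.
Dimensions without a subscript are taken over $K$. Since $F$ is finitely
generated, $C/K$ is a finite extension.

The first example explains the constant in \eqref{eq:hyp}. Take any finite
extension $C/K$, an integer $\nu\geq3$ and two indeterminates $x,x'$. Let $S$ be
the $C$-span of $1,x,\ldots,x^{\nu-2},x'$. Then
$\dim S^2=(3\nu-3)[C:K]=3(1-1/\nu)n$, and $F$ has transcendence degree $2$. So
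equality cannot be allowed in \eqref{eq:hyp}.

The second example comes from a derivation that moves the constants. Derivations
of this kind are used by Maddock \cite{Maddock} and Tanaka \cite{Tanaka} to
construct pathological del Pezzo surfaces. Suppose that $K$ has characteristic
$2$, and let $Y=K(\xi_0,\ldots,\xi_d)$ be an extension of degree $2^{d+1}$ with
$\xi_i^2\in K$. Set $t_0=1$ and let $t_1,\ldots,t_d$ be indeterminates. Let
$\partial$ be the derivation of $Y(t_1,\ldots,t_d)$ over $K(t_1,\ldots,t_d)$ such
that $\partial\xi_i=t_i$.

\begin{prop}\label{prop:example}
Let $S=\partial(Y)$. Then $K$ is algebraically closed in $F=K(S)$, the
transcendence degree of $F$ is $d$, and
\[
n=2^{d+1}-1,\qquad \dim S^2\leq dn+d+1 .
\]
\end{prop}

\begin{proof}
In characteristic $2$ the map $\partial^2$ is a derivation. It kills the $\xi_i$
and the $t_i$, so it is zero, and hence $F\subset\ker\partial$. For $\eta\in Y$,
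the element $\partial\eta=\sum_it_i\,\frac{\partial\eta}{\partial\xi_i}$ vanishes
only when $\eta\in K$. This gives the value of $n$. It also gives $C=K$, because
$C\subset Y\cap\ker\partial$. The $t_i$ lie in $S$, so the transcendence degree is
$d$.

Finally, $\partial\eta\cdot\partial\eta'=\partial(\eta\,\partial\eta')$. Therefore
$S^2$ is contained in the image under $\partial$ of $Yt_0+\cdots+Yt_d$. This space
has dimension $(d+1)(n+1)$, and its subspace $S$ is killed by $\partial$.
\end{proof}

For $d=2$ we obtain a space of transcendence degree $2$ with $n=7$ and
$\dim S^2\leq17=3n-4$. A basis of it is
\[
1,\quad t_1,\quad t_2,\quad \xi_1+\xi_0t_1,\quad \xi_2+\xi_0t_2,\quad
\xi_1t_2+\xi_2t_1,\quad \xi_1\xi_2+\xi_0\xi_2t_1+\xi_0\xi_1t_2 .
\]
Note that $F(\xi_0)=Y(t_1,t_2)$ is a quadratic extension of $F$.

\begin{rema}\label{rem:curve}
There are similar spaces on curves. Take $d=2$, $t_1=t$ and $t_2=t^m$ with
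$m\geq3$. Since $1,t,t^m$ are linearly independent over $Y$, the same proof gives
$C=K$, $n=7$ and $\dim S^2\leq17$. The field $F$ has index $2$ in $Y(t)$, so
$[F:K(t^m)]=4m$. As $S$ contains $1$ and $t^m$, every divisor $D$ with
$S\subset L(D)$ has degree at least $4m$, which is arbitrarily large.
\end{rema}

These examples lead to the following definition.

\begin{defn}\label{def:exc}
The space $S$ is \emph{exceptional} if $K$ has characteristic $2$ and there are an
inseparable quadratic extension $F'/F$, a derivation $\partial$ of $F'$ with
kernel $F$, and a subfield $Y$ of $F'$, such that
\[
C\subset Y\subset C^{1/2},\qquad [Y:C]=8,\qquad CS=\partial(Y).
\]
Since $Y\cap F=C$, an exceptional space has $\nu=7$.
\end{defn}

\section{Generic elements, valuations}\label{sec:generic}

Assume that $\nu\geq2$, as is the case under \eqref{eq:hyp}. Fix a basis
$s_1=1,s_2,\ldots,s_n$ of $S$, and indeterminates $u=(u_1,\ldots,u_n)$ and
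$v=(v_1,\ldots,v_n)$. Set
\[
k=K(u,v),\qquad \kt=C(u,v),\qquad E=F(u,v).
\]
Let $\bar E$ be an algebraic closure of $E$, and let $\kb$ be the algebraic
closure of $k$ in $\bar E$. Then $E\cap\kb=\kt$. Define
\[
y=\sum_iu_is_i,\qquad z=\sum_iv_is_i,\qquad x=z/y .
\]
Since $\nu\geq2$, the elements $y$ and $z$ are linearly independent over $\kt$.
Hence $x$ is transcendental over $k$. We shall work with the field $M$ and the
$M$-subspaces $V,W$ of $E$ given by
\[
M=k(x),\qquad V=MS,\qquad W=MS^2=V^2 .
\]

Let $\Omega$ be the set of valuations $\omega$ of $\bar E$, of any rank, that are
trivial on $k$ and satisfy $\min(\omega(y),\omega(z))=\min_i\omega(s_i)$. Set
\[
\Lambda=\{f\in\bar E\mid \omega(f)\geq\min(\omega(y),\omega(z))
\text{ for all }\omega\in\Omega\}.
\]
This is a $\kb$-vector space containing $S$. Recall that the \emph{Gauss
extension} of a valuation assigns to a polynomial the least valuation of its
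coefficients.

\begin{lemma}\label{lem:val}
\begin{enumerate}
\item[(a)] If $c\in\bar E$ satisfies $\omega(c)\geq0$ for all $\omega\in\Omega$,
then $c\in\kb$. In particular, $c\in\kb$ whenever $cy$ and $cz$ both lie in
$\Lambda$.
\item[(b)] If $H\subset E$ is a finite extension of $M$, then every place of the
function field $H/k$ is induced by some $\omega\in\Omega$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The set $\Omega$ is stable under the automorphisms of $\bar E/E$. So the
hypothesis passes to the coefficients of the minimal polynomial of $c$ over $E$,
and we may assume that $c\in E$. Let $p\in F[u,v]$ be an irreducible factor of the
denominator of $c$. The $p$-adic valuation is trivial on $F$, is zero on $y$ or on
$z$, and is negative on $c$. It therefore cannot be trivial on $k$, which means
that $p$ divides a non-zero element of $K[u,v]$. After multiplying $c$ by a
non-zero element of $K[u,v]$, we may thus assume that $c\in F[u,v]$.

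The Gauss extension to $E$ of any valuation of $F/K$ extends to a member of
$\Omega$. Hence the coefficients of $c$ lie in every valuation ring of $F/K$, so
they are algebraic over $K$.

(b) Choose a non-constant $h\in H$ whose only pole is the given place. By (a),
some $\omega\in\Omega$ is negative on $h$. This $\omega$ induces the place.
\end{proof}

Let $t$ be a further indeterminate. Substituting $x$ for $t$ gives surjections
$k(t)S\to V$ and $k(t)S^2\to W$, which are compatible with products. We denote
both by $\ev$. Let
\[
\delta=n-\dim_MV
\]
be the dimension of the kernel of the first one.

\begin{lemma}\label{lem:dims}
\begin{enumerate}
\item[(a)] We have $\delta\leq n/\nu$ and $\dim_{\kt(x)}\kt V=\nu-1$.
\item[(b)] If a finite-dimensional $k$-subspace $Z$ of $E$ contains $yS+zS$, then
$\dim_MMZ\leq\dim_kZ-n$. The same holds with $k,E,M$ replaced by
$k(t),E(t),M(t)$.
\end{enumerate}
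\end{lemma}

\begin{proof}
(a) Suppose that a polynomial $p(t)$ with coefficients in $\kt S$ vanishes at $x$.
Then $p(t)=(z-ty)q(t)$ with $q\in E[t]$. Taking Gauss extensions, we see that
every $\omega\in\Omega$ is non-negative on the coefficients of $q$. By
Lemma~\ref{lem:val}, $q\in\kt[t]$. So the kernel of $\kt(t)S\to\kt V$ is the line
$\kt(t)(z-ty)$, which gives the second claim.

It also follows that $\delta$ is the dimension of $k(t)S\cap\kt(t)(z-ty)$. The
coefficients $v_i-tu_i$ of $z-ty$ are algebraically independent over $F$. Take
$\nu$ linear combinations $y_1,\ldots,y_\nu$ of the $s_i$ with independent
indeterminate coefficients, and let $K',C'$ be obtained by adjoining all these
coefficients to $K,C$. Each of the $K'$-spaces $K'S\cap C'y_j$ has dimension
$\delta$, because intersections commute with extension of scalars. The $y_j$ are
linearly independent over $C'$, so these spaces are in direct sum. Hence
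$\nu\delta\leq n$.

(b) The kernel of $M\otimes_kZ\to MZ$ contains the $n$ elements
$x\otimes ys_i-1\otimes zs_i$. They are linearly independent over $k[x]$, as one
sees from the leading coefficients in $x$. The proof over $k(t)$ is identical.
\end{proof}

\section{Riemann-Roch spaces, Kneser's Theorem, and spaces with small squares}
\label{sec:statement}

\subsection{Background}

For function fields in one variable we follow \cite{Stichtenoth}. Degrees of
divisors and the genus $g$ are taken relative to the full field of constants, and
so are the dimensions in this paragraph. Let $D$ be a positive divisor. If
$\deg D>2g-2$, the Riemann-Roch Theorem says that $L(D)$ has dimension
$\deg D+1-g$. If $\deg D\leq2g-2$, Clifford's Theorem
\cite[Theorem 1.6.13]{Stichtenoth} says that $L(D)$ has dimension at most
$1+\frac12\deg D$. Both results hold over every field.

When $F$ has transcendence degree $1$, we write
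$D_S=-\sum_P\min_iv_P(s_i)\,P$ for the least divisor whose Riemann-Roch space
contains $S$. It is positive because $1\in S$.

For a non-zero subspace $Z$ of a field, let $\St(Z)=\{h\mid hZ\subset Z\}$. If $Z$
has finite dimension over a subfield $L$, then $\St(Z)$ is a finite extension of
$L$.

\begin{thm}[Kneser's Theorem for field extensions \cite{BSZ18}]\label{thm:kneser}
Let $Z,Z'$ be non-zero finite-dimensional $L$-subspaces of any extension of a
field $L$. Then
\[
\dim_LZZ'\geq\dim_LZ+\dim_LZ'-[\St(ZZ'):L].
\]
\end{thm}

\begin{rema}\label{rem:stab}
If $1\in Z$, then $\St(Z)$ is a subspace of $Z$ defined by $L$-linear equations.
Its formation therefore commutes with adjoining indeterminates to $L$ and to the
ambient field.
\end{rema}

\subsection{Statement of the main theorem}

\begin{thm}\label{thm:main}
Let $F/K$ be any field extension, and let $S$ be a finite-dimensional
$K$-subspace with $1\in S$ and $F=K(S)$. Let $C$ be the algebraic closure of $K$
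in $F$ and let $\nu=\dim_CCS$. Suppose that
\[
\dim S^2<3\Bigl(1-\frac1\nu\Bigr)\dim S .
\]
Then one of the following holds.
\begin{enumerate}
\item[(i)] $F$ is a function field in one variable over $C$. If $g$ is its genus,
then
\[
[C:K]\deg D_S\leq\dim S^2-\dim S
\qquad\text{and}\qquad \dim_CL(D_S)=\deg D_S+1-g .
\]
\item[(ii)] $K$ has characteristic $2$, $\nu=7$, the space $S$ is exceptional, and
$\dim S^2\geq\frac{17}{7}\dim S$.
\end{enumerate}
\end{thm}

In particular, (i) holds over every field when $\dim S^2<(3-4/\nu)\dim S$. For
$C=K$ the theorem reads as follows.

\begin{cor}\label{cor:main}
Let $K$ be any field that is algebraically closed in $F=K(S)$. Suppose that the
integer $\gamma$ of \eqref{eq:gamma} satisfies $\gamma\leq\dim S-3$. Then either
$F$ is a function field in one variable of genus $g\leq\gamma$ and $S$ has
codimension at most $\gamma-g$ in $L(D_S)$, or $S$ is exceptional with $\dim S=7$
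and $\gamma=4$.
\end{cor}

Thus the main theorem of \cite{BCZ}, where $\gamma=1$, is valid over every base
field. The theorem of \cite{CZ} is valid over $K$ if and only if
$\operatorname{char}K\neq2$ or $[K^{1/2}:K]\leq4$. Indeed, for all other $K$,
Proposition~\ref{prop:example} and Remark~\ref{rem:curve} give spaces that violate
(i), in transcendence degrees $2$ and $1$ respectively.

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

\subsection{Overview}

We use the notation of Section~\ref{sec:generic} and write $T=\dim S^2$. If $W=E$,
conclusion (i) follows quickly. Otherwise Kneser's Theorem shows that $V$ is
nearly a vector space over the stabiliser $H$ of $W$ (Section~\ref{sec:stab}). In
Section~\ref{sec:N} we show that $H$ is generated by quotients $f/y$ with
$f\in kS$. In Section~\ref{sec:diff} we differentiate twice with respect to $u$
and $v$, and find that these quotients have the form $a+bx$ with $a,b\in\kb$. This
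leaves only two possibilities for the function field $H$: it has genus $1$, or it
is the function field of a conic (Section~\ref{sec:genus}). The first is excluded
in Section~\ref{sec:g1}. The second produces the exceptional spaces in
Section~\ref{sec:g0}.

\subsection{The stabiliser}\label{sec:stab}

By Lemma~\ref{lem:dims}(b) we have $\dim_MW\leq T-n$.

\begin{lemma}
If $W=E$, then (i) holds.
\end{lemma}

\begin{proof}
We have $[E:M]\leq T-n$, so $F$ has transcendence degree $1$. Let
$D'=-\sum_P\min_iv_P(s_i)\,P$, where $P$ now runs over the places of $E/k$. This
is a positive divisor. By Lemma~\ref{lem:val}(b), the pole divisor of $x=z/y$ is
$(y)+D'$. The Gauss extension of a place of $F$ is a place of $E$ with the same
degree and the same values on $F$. Hence
\[
\deg D_S\leq\deg D'=[E:\kt(x)]\leq\frac{T-n}{[C:K]} .
\]
Since $n\leq\nu[C:K]$, the hypothesis gives $\deg D_S<2\nu-3$. On the other hand,
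$\dim_CL(D_S)\geq\nu$. Clifford's Theorem now forces $\deg D_S>2g-2$, and the
Riemann-Roch Theorem gives the dimension of $L(D_S)$.
\end{proof}

\emph{From now on we assume that $W\neq E$, and we prove (ii).} Set
\[
H=\St(W),\qquad \ell=[H:M],\qquad \kappa=\dim_HHV,\qquad
\tau=\dim_MHV-\dim_MV,
\]
so that $n=\kappa\ell-\tau+\delta$. We have $W=(HV)^2$. Theorem~\ref{thm:kneser},
the hypothesis and Lemma~\ref{lem:dims}(a) give
\begin{equation}\label{eq:chain}
(2\kappa-1)\ell\leq\dim_MW\leq T-n<\Bigl(2-\frac3\nu\Bigr)n
\leq2n-3\delta=2\kappa\ell-2\tau-\delta .
\end{equation}

\begin{lemma}\label{lem:basic}
We have $\St(HV)=H$, $\kappa\geq2$, $\dim_HW=2\kappa-1$ and $2\tau+\delta<\ell$.
Moreover,
\begin{equation}\label{eq:nu}
\kappa<\nu-1\leq\kappa\,[\kt H:\kt(x)] .
\end{equation}
In particular, $H\not\subset\kt(x)$.
\end{lemma}

\begin{proof}
An element that stabilises $HV$ also stabilises its square $W$, so $\St(HV)=H$. If
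$\kappa=1$, then $S\subset H$, and so $E=H\subset W$, which we have excluded. The
next two claims follow from \eqref{eq:chain}.

Since $\delta<\ell$, we have $n<(\kappa+1)\ell$. Then \eqref{eq:chain} gives
$2\kappa-1<(2-3/\nu)(\kappa+1)$, that is, $\kappa+1<\nu$. Finally, $\kt V$ has
dimension $\nu-1$ over $\kt(x)$, and it lies in $\kt HV$, which has dimension at
most $\kappa$ over $\kt H$.
\end{proof}

\subsection{The subspace $N$}\label{sec:N}

Define the $k$-vector spaces
\[
N=kS\cap Hy,\qquad \bar S=kS/N .
\]
The space $N$ contains $y$ and $z$, and $\bar S\neq0$ because $\kappa\geq2$. The
next lemma plays the role of the estimate in \cite[Section 4]{CZ}, but its proof
is different.

\begin{lemma}\label{lem:N}
The inverse image of $V\cap Hy$ under $\ev\colon k(t)S\to V$ is $k(t)N$.
\end{lemma}

\begin{proof}
Let $\Pi$ be this inverse image. It contains $k(t)N$. Consider the product space
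$\Pi S\subset k(t)S^2$. Its image under $\ev$ lies in $yHV$, which has dimension
$\kappa\ell$ over $M$. The kernel of $\ev$ on $k(t)S^2$ has dimension
$T-(2\kappa-1)\ell$. Therefore
\[
\dim_{k(t)}\Pi S\leq T-(\kappa-1)\ell .
\]
Now regard $t$ as a constant, and take the span of $\Pi S$ over $M(t)$ inside
$E(t)$. Since $\Pi S$ contains $yS+zS$, Lemma~\ref{lem:dims}(b) and
\eqref{eq:chain} give
\[
\dim_{M(t)}M(t)\Pi S\leq T-n-(\kappa-1)\ell<(\kappa+1)\ell-2\tau .
\]
Let $f\in\Pi$. The span $M(t)\Pi S$ contains $yM(t)V+fM(t)V$, which has
codimension at most $2\tau$ in $yH(t)V+fH(t)V$. So this last space has dimension
less than $\kappa+1$ over $H(t)$, and it must be equal to $yH(t)V$. Thus $f/y$
stabilises $H(t)V$, and $f/y\in H(t)$ by Remark~\ref{rem:stab}. After clearing
denominators from $k[t]$, the element $f$ is a polynomial in $t$ whose
coefficients lie both in $kS$ and in $Hy$. Hence $f\in k(t)N$.
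\end{proof}

The space $V\cap Hy$ has codimension at most $\tau$ in $Hy$. Lemma~\ref{lem:N}
therefore gives
\begin{equation}\label{eq:N}
\dim_MMN\geq\ell-\tau>\ell/2,\qquad \dim_kN\geq\ell-\tau+\delta,\qquad
V/(V\cap Hy)=M\otimes_k\bar S .
\end{equation}
The $M$-algebra generated by $N/y$ is a subfield of $H$ of degree greater than
$\ell/2$, so it is equal to $H$. As $x\in N/y$, we also have $H=k(N/y)$.

\subsection{Differentiating the generic elements}\label{sec:diff}

For $s=\sum_ic_is_i\in kS$, with $c_i\in k$, define two derivations of $E$ over
$F$:
\[
d_s=\sum_ic_i\frac{\partial}{\partial u_i},\qquad
d'_s=\sum_ic_i\frac{\partial}{\partial v_i}.
\]
They preserve $k$ and $kS$, and they satisfy $d_sy=d'_sz=s$ and $d_sz=d'_sy=0$.

\begin{lemma}\label{lem:first}
For $f\in N$ and $s\in kS$ we have
\begin{equation}\label{eq:first}
(f/y)\,s\equiv d_sf+x\,d'_sf\pmod{Hy}.
\end{equation}
Moreover, $HV=V+Hy$.
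\end{lemma}

\begin{proof}
The derivation $\Delta=d_s+xd'_s$ kills $F$ and $x$, and it maps $k$ into $M$. It
therefore preserves $M$ and $W$. For $h\in H$ and $e\in W$ we have
$(\Delta h)e=\Delta(he)-h\Delta e\in W$, so $\Delta$ also preserves $H$. Hence
$y\Delta(f/y)=\Delta f-(f/y)s$ lies in $Hy$, which is \eqref{eq:first}. It follows
that $V+Hy$ is stable under multiplication by $N/y$, and so by $H$.
\end{proof}

By \eqref{eq:N} and Lemma~\ref{lem:first}, the $H$-vector space $Q=HV/Hy$ is
identified with $M\otimes_k\bar S$. For $f\in N$, let $\alpha_f(s)$ and
$\beta_f(s)$ be the classes of $d_sf$ and $d'_sf$ in $\bar S$. When $s\in N$,
\eqref{eq:first} says that $\alpha_f(s)+x\beta_f(s)=0$ in $M\otimes_k\bar S$, so
both classes vanish. Thus $\alpha_f$ and $\beta_f$ are $k$-linear endomorphisms of
$\bar S$. We extend them $M$-linearly to $Q$. Then $f/y$ acts on $Q$ as
$\alpha_f+x\beta_f$.

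\begin{lemma}\label{lem:commute}
The endomorphisms $\alpha_f,\beta_f$, for $f\in N$, all commute with each other.
\end{lemma}

\begin{proof}
Multiplication induces a symmetric $H$-bilinear map
\[
\langle\ ,\ \rangle\colon Q\times Q\longrightarrow W/yHV .
\]
It is non-degenerate: if $eHV\subset yHV$, then $e/y\in\St(HV)=H$.

Let $f\in N$ and $s,s'\in kS$. By \eqref{eq:first} there is $h\in H$ such that
\[
fs=y\,d_sf+z\,d'_sf+y^2h .
\]
Apply $d'_{s'}$ to this identity. This derivation kills $y$ and maps $k$ and $N/y$
into $y^{-1}HV$, so it maps the whole of $H=k(N/y)$ into $y^{-1}HV$. Since $f,y,z$
lie in $Hy$, all the resulting terms lie in $yHV$, except $(d'_{s'}f)s$ on the left
and $s'\,d'_sf$ on the right. Therefore
$\langle\beta_fs',s\rangle=\langle s',\beta_fs\rangle$, and $\beta_f$ is
self-adjoint on $Q$.

For any $h\in H$ and $q,q'\in Q$ we now get
\[
\langle q',\beta_f(hq)\rangle=\langle\beta_fq',hq\rangle
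=h\langle\beta_fq',q\rangle=\langle q',h\beta_fq\rangle .
\]
So $\beta_f$ is $H$-linear, and so is $\alpha_f=f/y-x\beta_f$. Both commute with
$\alpha_{f'}+x\beta_{f'}$ for every $f'\in N$. Comparing the coefficients of $x$
finishes the proof.
\end{proof}

Choose a simple submodule $\bar S_1$ of $\bar S$ for the commutative $k$-algebra
generated by these endomorphisms. We may identify $\bar S_1$ with a finite field
extension $k'$ of $k$, on which $\alpha_f$ and $\beta_f$ act as multiplication by
elements $a_f,b_f\in k'$. Then
\[
Q_1=M\otimes_k\bar S_1=k'(x)
\]
is an $H$-subspace of $Q$, and the action of $H$ on it defines an $M$-embedding
$H\to k'(x)$. Since $k'(x)$ is finite over $H$, we can realise it as a subfield of
$\bar E$ in such a way that this embedding is the inclusion. We then have
\begin{equation}\label{eq:linear}
H\subset k'(x)\subset\bar E,\qquad k'\subset\kb,\qquad
f/y=a_f+b_fx\quad\text{for all }f\in N .
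\end{equation}

\subsection{The genus of the stabiliser}\label{sec:genus}

Let $k_0=H\cap\kb$ be the field of constants of $H$, and let $g_H$ be the genus of
$H$. Let $A$ be the pole divisor of $x$ in $H$. Its degree is
$\ell_0=[H:k_0(x)]$, and $\ell_0\geq2$ because $H\not\subset\kt(x)$. An element of
$H$ of the form $a+bx$, with $a,b\in\kb$, lies in $L(A)$. In particular
$N/y\subset L(A)$.

\begin{lemma}\label{lem:genus}
Either $g_H=1$, or $g_H=0$ and $\ell_0=2$.
\end{lemma}

\begin{proof}
By \eqref{eq:N}, the span of $L(A)$ over $k_0(x)$ has dimension greater than
$\ell_0/2$. Since $L(A)$ contains both $1$ and $x$, it follows that
$\dim_{k_0}L(A)>1+\ell_0/2$. Clifford's Theorem gives $2g_H-2<\ell_0$.

Next let $G$ be any divisor of $H$. Its pull-back to $k'(x)$ has degree
$[k'(x):H]\deg G$ when degrees are counted over $k_0$. This number is a multiple
of $[k':k_0]=[k'(x):H]\,\ell_0$. Hence $\ell_0$ divides $\deg G$. Taking for $G$ a
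canonical divisor, we see that $\ell_0$ divides $2g_H-2$. The lemma follows.
\end{proof}

\subsection{The genus is not equal to $1$}\label{sec:g1}

Suppose in this subsection that $g_H=1$. We first lift $Q_1$ to $E$.

\begin{lemma}\label{lem:split}
There is an injective $H$-linear map $j\colon k'(x)\to E$ with
$j(k')\subset\Lambda$.
\end{lemma}

\begin{proof}
Let $B$ be the regular projective curve with function field $H$, and let
$\pi\colon\mathbf P^1_{k'}\to B$ be the finite morphism given by
\eqref{eq:linear}. Then $\pi^*\OO_B(A)=\OO(1)$. Let $S_1\supset N$ be the inverse
image of $\bar S_1$ in $kS$. Let $\mathcal E$ be the vector bundle on $B$
generated by $S_1$, so that its stalk at a place $P$ is $\OO_PS_1\subset HV$.

If $\omega\in\Omega$ induces $P$, then $\omega\geq\min(\omega(y),\omega(z))$ on
this stalk. If $\omega$ is trivial on $H$, the same inequality holds on all of
$HV$. So the global sections of $\mathcal E$ lie in $\Lambda$. By
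Lemma~\ref{lem:val}(b) we also get $\OO_PS_1\cap Hy=\OO_Py+\OO_Pz$ for every $P$.
Thus the part of $\mathcal E$ that lies in $Hy$ is $y\,\OO_B(A)$. The image of
$\mathcal E$ in $Q_1=k'(x)$ is the $\OO_B$-module generated by $k'$, which is
$\pi_*\OO$. We obtain an exact sequence of vector bundles
\[
0\longrightarrow\OO_B(A)\longrightarrow\mathcal E\longrightarrow\pi_*\OO
\longrightarrow0 .
\]
The canonical bundle of $B$ is trivial, since $g_H=1$. By Serre duality
\cite[Section 6.4]{Liu}, the space $\operatorname{Ext}^1(\pi_*\OO,\OO_B(A))$ is
therefore dual to
\[
H^0\bigl(B,(\pi_*\OO)(-A)\bigr)=H^0\bigl(\mathbf P^1_{k'},\OO(-1)\bigr)=0 .
\]
So the sequence splits. Let $j$ be the map induced by a splitting at the generic
point. It sends $k'=H^0(B,\pi_*\OO)$ to global sections of $\mathcal E$.
\end{proof}

\begin{lemma}\label{lem:two}
We have $[\kt H:\kt(x)]\leq2$.
\end{lemma}

\begin{proof}
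Let $f\in N$ and $r\in k'$. Since $j$ is $H$-linear, \eqref{eq:linear} gives
$(a_fy+b_fz)j(r)=y\,j(a_fr)+z\,j(b_fr)$. So there is $c_f(r)\in\bar E$ such that
\begin{equation}\label{eq:cf}
j(a_fr)=a_fj(r)+c_f(r)z,\qquad j(b_fr)=b_fj(r)-c_f(r)y .
\end{equation}
Both $c_f(r)y$ and $c_f(r)z$ lie in $\Lambda$, so $c_f(r)\in\kb$ by
Lemma~\ref{lem:val}(a). Write $e=j(1)$ and $c_f=c_f(1)$, so that
\begin{equation}\label{eq:cf1}
j(a_f)=a_fe+c_fz,\qquad j(b_f)=b_fe-c_fy .
\end{equation}
Let $f'\in N$, and expand $j(a_{f'}b_f)$ by \eqref{eq:cf} in the two possible
orders. As $y$ and $z$ are independent over $\kb$, we may compare the coefficients
of $y$, and we find $c_f(a_{f'})=a_{f'}c_f$. It follows that
\[
j(a_f)j(a_{f'})-e\,j(a_fa_{f'})=c_fc_{f'}z^2 .
\]
The left-hand side lies in $E$. Hence $c_fc_{f'}\in E\cap\kb=\kt$ for all
$f,f'\in N$.

If $c_f=0$, then \eqref{eq:cf1} shows that $a_f,b_f\in\kt$. Since
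$H\not\subset\kt(x)$, there is thus some $f_0\in N$ with $c=c_{f_0}\neq0$. Write
$f_0/y=a+bx$. For any $f\in N$, the ratio $\lambda=c_f/c=c_fc/c^2$ lies in $\kt$.
By \eqref{eq:cf1}, the elements $a_f-\lambda a$ and $b_f-\lambda b$ lie in $E$,
and so in $\kt$. Therefore $\kt H=\kt(x,a+bx)$.

By \eqref{eq:cf1} again, $a$ and $b$ lie in $E(c)$, and $c^2\in E$. In
characteristic $2$ this gives $a^2,b^2\in\kt$, so $(a+bx)^2\in\kt(x)$. In any other
characteristic $E(c)/E$ is Galois. Its automorphisms fix $x$ and $a+bx$, so they
fix $a$ and $b$, and then $a,b\in\kt$. The lemma follows in both cases.
\end{proof}

We can now reach a contradiction. Since $g_H=1$, we have $\dim_kL(A)=\ell$, and so
$\dim_kN\leq\ell$. By \eqref{eq:N} this means that $\delta\leq\tau$, hence
$n\leq\kappa\ell$. Then \eqref{eq:chain} gives $2\kappa-1<(2-3/\nu)\kappa$, that
is, $\nu>3\kappa$. But \eqref{eq:nu} and Lemma~\ref{lem:two} give
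$\nu\leq2\kappa+1$. So the case $g_H=1$ does not occur.

\subsection{The conic case}\label{sec:g0}

We are left with $g_H=0$ and $[H:k_0(x)]=2$. Choose $\theta=a+bx\in N/y$ outside
$k_0(x)$. The space $L(A)$ has dimension $3$ over $k_0$, so it has basis
$1,x,\theta$, and
\begin{equation}\label{eq:LA}
yL(A)\subset k_0S .
\end{equation}
By Galois theory, a separable extension of $k_0(x)$ inside $\kb(x)$ is generated
by constants. Hence $H/k_0(x)$ is inseparable, and \emph{$K$ has characteristic
$2$}. The element $\theta^2=a^2+b^2x^2$ lies in $k_0(x)$, so $a^2,b^2\in k_0$.
Consequently the square of every element of $H$ lies in $k_0(x^2)$. Note also that
$H\cap\kt(x)=k_0(x)$, since $H\not\subset\kt(x)$.

We now change variables. Set $w_i=v_i-xu_i$, so that
\begin{equation}\label{eq:w}
w_1s_1+\cdots+w_ns_n=0 .
\end{equation}
We have $M=K(w,u,x)$ and $E=F(w_2,\ldots,w_n,u,x)$. Counting transcendence degrees
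shows that the listed generators are algebraically independent, over $K$ and over
$F$ respectively. Let $H_0$ be the stabiliser of $K(w)S^2$ in $F(w)$. By
Remark~\ref{rem:stab}, $H=H_0\otimes_{K(w)}M$.

\begin{lemma}\label{lem:C0}
We have $k_0=C_0(u,v)$, where $C_0=C\cap H$.
\end{lemma}

\begin{proof}
Consider $k_0(x)$ as an $M$-subspace of $\kt(x)=C\otimes_KM$. It is defined over
$k$. It is also defined over $K(w)$, because it equals $H\cap\kt(x)$. So its
reduced echelon basis, relative to a $K$-basis of $C$, has entries in
$k\cap K(w)$. If a rational function $\varphi$ over $K$ is such that
$\varphi(v-xu)$ does not depend on $x$, then $\varphi(v)=\varphi(v-u)$, so
$\varphi$ is constant. Hence $k\cap K(w)=K$, and the subspace is defined over $K$.
\end{proof}

\begin{lemma}\label{lem:affine}
There are $\xi_0,\ldots,\xi_n\in C_0^{1/2}$ such that $H$ is generated over
$k_0(x)$ by
\[
\theta_0=\xi_0+\xi_1w_1+\cdots+\xi_nw_n .
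\]
\end{lemma}

\begin{proof}
The extension $H_0/C_0(w)$ is quadratic and inseparable. Choose a generator
$\theta_0$ whose square is a polynomial $\varphi\in C_0[w]$. Since
$\varphi(v-xu)$ lies in $k_0(x^2)$, its derivative with respect to $x$ vanishes.
That is, $\sum_iu_i\frac{\partial\varphi}{\partial w_i}(w)=0$. As $u$ and $w$ are
independent, all the partial derivatives of $\varphi$ vanish. So $\varphi$ is a
polynomial in the $w_i^2$, and $\theta_0\in C_0^{1/2}[w]$.

Write $\theta_0=\varphi_0+\varphi_1e_1+\cdots+\varphi_re_r$, where the $\varphi_i$
lie in $C_0[w]$ and $1,e_1,\ldots,e_r\in C_0^{1/2}$ are linearly independent over
$C_0$. After changing the generator, we may assume that $\varphi_0=0$ and that
$\varphi_1,\ldots,\varphi_r$ have no common factor. They then have no common
factor in $C_0[w,u,x]=C_0[u,v,x]$. By Gauss's Lemma, the polynomials
$\varphi_i(v-xu)$ have no common factor in $k_0[x]$.

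We have $a+bx=p+q\theta_0$ for some $p,q\in k_0(x)$ with $q\neq0$. Complete
$1,e_1,\ldots,e_r$ to a basis of $\kb$ over $k_0$ and compare coordinates. We find
that each $q\,\varphi_i(v-xu)$ is a polynomial in $x$ of degree at most $1$. By
coprimality $q$ is a polynomial. The degree of $\varphi_i(v-xu)$ in $x$ is the
total degree of $\varphi_i$, which is therefore at most $1$.
\end{proof}

By \eqref{eq:w} and $s_1=1$, we have
\[
\theta_0=\xi_0+\sum_{i\geq2}(\xi_i+\xi_1s_i)w_i .
\]
This polynomial belongs to $H_0\subset F(w_2,\ldots,w_n)$, so its coefficients
$\xi_0$ and $\xi_i+\xi_1s_i$ lie in $F$. If $\xi_1$ were in $F$, then every
$\xi_i$ would be in $C$, and $H$ would lie in $\kt(x)$. Hence $F'=F(\xi_1)$ is an
inseparable quadratic extension of $F$, and it contains all the $\xi_i$. Let
$\partial$ be the derivation of $F'$ over $F$ with $\partial\xi_1=1$. Its kernel
is $F$, and
\[
\partial\xi_i=s_i\qquad(1\leq i\leq n).
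\]
Set $Y_0=C_0+C_0\xi_1+\cdots+C_0\xi_n$, so that $\partial(Y_0)=C_0S$.

\begin{lemma}\label{lem:field}
We have $\xi_0\in C_0$, and $Y_0$ is a field.
\end{lemma}

\begin{proof}
The element $\theta_0$ lies in $H\cap(\kb+\kb x)\subset L(A)$. So
$y\theta_0\in k_0S$ by \eqref{eq:LA}. Explicitly,
\[
y\theta_0=\sum_iu_i\,\xi_0s_i+\sum_{i,l}u_iv_l\,\partial(\xi_i\xi_l),
\]
where the indices run from $1$ to $n$. All the coefficients of this polynomial in
$u,v$ therefore lie in $C_0S$. The inclusion $\xi_0S\subset C_0S$ shows that
$\xi_0$ stabilises $W$, so $\xi_0\in C\cap H=C_0$.

The other coefficients show that $\partial(Y_0Y_0)\subset C_0S=\partial(Y_0)$. We
can thus write $\xi_i\xi_l=\eta_{il}+c_{il}$ with $\eta_{il}\in Y_0$ and
$\partial c_{il}=0$. Each $c_{il}$ is algebraic over $K$, so it lies in $C$. It
remains to prove that $c_{il}\in C_0$. Computing $\partial(\xi_i\xi_l\xi_m)$ in
two ways, we get
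\[
c_{il}s_m\equiv c_{ml}s_i\pmod{C_0S}.
\]
Multiply by $w_i$, sum over $i$ and use \eqref{eq:w}. This gives
$\bigl(\sum_ic_{il}w_i\bigr)s_m\in C_0V$ for every $m$. So $\sum_ic_{il}w_i$
stabilises $W$, and it lies in $H\cap\kt(x)=C_0(w,u,x)$. Hence $c_{il}\in C_0$.
\end{proof}

\begin{lemma}\label{lem:three}
We have $\kappa=3$ and $[Y_0:C_0]=8$.
\end{lemma}

\begin{proof}
Extend $\partial$ to a derivation of $F'(u,v)$ with kernel $E$. The field
$\mathcal Y=MY_0$ contains $k_0(x)$ and $\theta_0$, so it contains $H$. Its image
$\partial(\mathcal Y)=C_0V$ is therefore an $H$-vector space, and it equals $HV$.
The kernel $\mathcal Y\cap E$ stabilises this image, so it equals $H$. Thus
\[
[\mathcal Y:H]=\kappa+1 .
\]
Now consider the $\mathcal Y$-vector space $\mathcal YV$. The derivation
$\partial$ maps it onto $HV\cdot V=W$. Its kernel $V^+=\mathcal YV\cap E$ is an
$H$-vector space that contains $HV$, and
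\[
W\subset V^+\cdot HV=\partial(\mathcal YV^+)\subset\partial(\mathcal YV)=W .
\]
Theorem~\ref{thm:kneser}, applied over $H$, gives
$2\kappa-1\geq\dim_HV^++\kappa-1$. So $V^+=HV$, and
\[
\dim_H\mathcal YV=(2\kappa-1)+\kappa=3(\kappa+1)-4 .
\]
This dimension is a multiple of $[\mathcal Y:H]=\kappa+1$, so $\kappa+1$ divides
$4$. As $\kappa\geq2$, we get $\kappa=3$. Finally,
$[Y_0:C_0]=[\mathcal Y:k_0(x)]=2(\kappa+1)=8$.
\end{proof}

To finish the proof, let $Y=CY_0$. Then $C\subset Y\subset C^{1/2}$ and
$\partial(Y)=CS$. The degree $[Y:C]=\nu+1$ is a power of $2$ and is at most $8$.
By \eqref{eq:nu} we have $\nu>4$. Hence $\nu=7$, and $S$ is exceptional. Lastly,
$3\ell\geq n-\delta\geq6n/7$ by Lemma~\ref{lem:dims}(a), and \eqref{eq:chain}
gives
\[
T\geq n+5\ell\geq\frac{17}{7}\,n .
\]
This is (ii), and Theorem~\ref{thm:main} is proved.\qed

\section{Further description of the exceptional spaces}\label{sec:further}

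Suppose that $C=K$. The exceptions in Corollary~\ref{cor:main} can generate many
different fields, as Remark~\ref{rem:curve} shows. Their multiplication tables,
however, depend only on the field $Y$.

\begin{prop}
Let $S=\partial(Y)$ be exceptional, with $C=K$ and $\dim S^2=17$. Let $S_Y$ be the
space of Proposition~\ref{prop:example} for $d=2$ and suitable generators of $Y$.
There is a linear bijection $S_Y\to S$ that induces a bijection $S_Y^2\to S^2$.
\end{prop}

\begin{proof}
Since $1\in S$, we can choose generators $\xi_0,\xi_1,\xi_2$ of $Y$ with
$\partial\xi_0=1$. The homomorphism of $Y$-algebras $Y[t_1,t_2]\to F'$ that sends
$t_i$ to $\partial\xi_i$ maps $S_Y$ onto $S$, and hence $S_Y^2$ onto $S^2$. Both
maps are bijective, because $\dim S_Y=7$ and $\dim S_Y^2\leq17$.
\end{proof}

We end with a remark on higher transcendence degree. For perfect $K$ with $C=K$,
it is proved in \cite{BCZ} that a space of transcendence degree $d$ satisfies
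\[
\dim S^2\geq(d+1)n-\frac{d(d+1)}2 .
\]
The spaces of Proposition~\ref{prop:example} violate this inequality for every
$d\geq2$, since $2^{d+1}-1>\binom{d+2}{2}$. For $d=2$, Corollary~\ref{cor:main}
shows that the exceptional spaces are the only counterexamples with $C=K$, over
any field. For $d\geq3$ we do not know whether the inequality holds over imperfect
fields of odd characteristic.

\end{document}
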